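\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{notn}{Notation}

\newenvironment{proof}[1]{\trivlist\item[\hskip\labelsep{\it #1}]}{\hfill\mbox{$\square$}\endtrivlist}

\begin{document}

\centerline{\bf No Polynomial Bound for the Number of Limit Cycles}
\smallskip
\centerline{\bf of Continuous Piecewise Linear Systems}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the number of limit cycles of a continuous planar vector field that is affine on each of the strips cut out by $n$ parallel lines is not bounded by any polynomial in $n$. The earlier lower bounds known to us are linear in $n$. Our examples are oscillators $\ddot x+f(x)\dot x+g(x)=0$, where $g$ is an explicit zigzag function and $f$ is an arbitrarily small step function, and the cycles we count are hyperbolic. For general convex zones, the same conclusion holds among fields with a single equilibrium. The proof turns the sign changes of a sum of $k$ products of $r$ polynomials with $t$ monomials each into limit cycles of a system with at most $16kr^3t+2$ lines. It then applies the recent disproof of the real $\tau$-conjecture.
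\end{abstract}

\section{Introduction.}

The second part of Hilbert's sixteenth problem asks how many limit cycles a planar polynomial vector field of given degree can have. In Smale's formulation \cite{Sm}, the question is whether this number is bounded by a power of the degree.

The same question arises for continuous piecewise linear vector fields, with the number of zones in place of the degree. These fields can be integrated explicitly in each zone, and their limit cycles have been studied extensively (\cite{FPRT}, \cite{LP}, \cite{LPZ}, \cite{LC}, \cite{To}). Even so, the growth of the maximal number of cycles with the number of zones has remained unknown.

We begin by fixing some terminology. A {\em limit cycle} is an isolated periodic orbit. It is {\em hyperbolic} if its return map has a derivative different from $1$ at the corresponding fixed point. All the cycles we construct have analytic return maps.

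\begin{defn}
Let $n\in\N$. We write $L(n)$ for the supremum of the number of hyperbolic limit cycles of a continuous vector field on $\R^2$ that is affine on each of the $n+1$ regions determined by $n$ parallel lines.

We write $L_1(n)$ for the analogous supremum over the continuous vector fields with exactly one equilibrium for which $\R^2$ is a union of at most $n$ convex polygons, possibly unbounded, on each of which the field is affine.
\end{defn}

Both functions are non-decreasing. It is known that $L(1)=1$ and that $L(n)$ grows at least linearly (see Section 2). Our main result answers the piecewise linear version of Smale's question in the negative.

\begin{thm}\label{main}
There are no constants $A,C>0$ such that $L(n)\le An^C$ for all $n\in\N$.
\end{thm}

The systems used in the proof have many equilibria. These can be removed if the zones are not required to be strips.

\begin{thm}\label{single}
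There are no constants $A,C>0$ such that $L_1(n)\le An^C$ for all $n\in\N$.
\end{thm}

Both theorems come from a comparison between limit cycles and real roots of polynomials with short descriptions.

\begin{defn}
A polynomial $P\in\R[X]$ has {\em format} $(k,r,t)$ if
$$P=\sum_{i=1}^k\prod_{j=1}^rA_{ij},$$
where each $A_{ij}\in\R[X]$ has at most $t$ monomials. We say that $P$ {\em alternates $N$ times} if there are points $0<X_0<\dots<X_N$ with $P(X_{i-1})P(X_i)<0$ for $1\le i\le N$.
\end{defn}

\begin{notn}
Given $m\in\N$, the $2m$ points $3,5,\dots,4m+1$ divide $\R$ into the intervals
$$S_j=[4j-1,4j+1]\quad(1\le j\le m),$$
$$C_0=(-\infty,3],\quad C_j=[4j+1,4j+3]\quad(1\le j<m),\quad C_m=[4m+1,\infty).$$
We denote by $g_m$ the continuous function equal to $4j-x$ on $S_j$ and to $x-4j-2$ on $C_j$. A {\em damping} is a function $f$ that is constant in the interior of each of these intervals. With $F(x):=\int_3^xf$, it defines the Li\'enard system
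\begin{equation}\label{lienard}
\dot x=y-F(x),\qquad \dot y=-g_m(x).
\end{equation}
\end{notn}

The field (\ref{lienard}) is continuous, and it is affine on each of the regions determined by $2m$ vertical lines.

\begin{thm}\label{transfer}
Suppose that a polynomial of format $(k,r,t)$ alternates $N$ times. Then there is an $m\le 8kr^3t+1$ with the following property. For every $\eta>0$ there is a damping $f$ with $|f|<\eta$ such that (\ref{lienard}) has at least $N$ hyperbolic limit cycles, none of which meets the arc $\{y=F(x),\ 1\le x\le 4m+3\}$. In particular,
$$L(16kr^3t+2)\ge N.$$
\end{thm}

The number of lines does not depend on the degree of the polynomial. The proof of Theorem \ref{transfer} is self-contained. To deduce Theorems \ref{main} and \ref{single} we use one outside result, the failure of the real $\tau$-conjecture \cite{Tau}. We use it only in qualitative form, so we give no explicit rate of growth. Our construction also needs a restoring force with many zeros, and it does not cover the classical Li\'enard systems, in which $\dot y=-x$.

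Section 2 collects the earlier results and two computations in a single zone. In Section 3 we encode a polynomial in a composition of powers and translations. In Section 4 we obtain such compositions as limits of return maps and prove Theorems \ref{transfer} and \ref{main}. Section 5 contains the proof of Theorem \ref{single}.

\section{Preliminaries}

\subsection{Previously known results}

Lum and Chua \cite{LC} conjectured that a continuous piecewise linear field with two zones has at most one limit cycle. This was proved by Freire, Ponce, Rodrigo and Torres \cite{FPRT}. Systems with arbitrarily many limit cycles were constructed in \cite{LP} and \cite{LPZ}, and Tonnelier \cite{To} conjectured a linear count for classical piecewise linear Li\'enard systems. In all the constructions known to us, the number of cycles grows linearly with the number of lines.

On the algebraic side, Descartes' Rule of Signs shows that a non-zero polynomial of format $(k,r,t)$ has fewer than $kt^r$ positive roots. Koiran's real $\tau$-conjecture \cite{Ko} predicted a bound polynomial in $krt$. Hrube\v s showed that this conjecture implies the $\tau$-conjecture for Newton polygons, which has recently been disproved. We need the following consequence.

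\begin{thm}\label{tau} (see \cite[Theorem 1.1 and Section 5.1]{Tau})
There are no constants $A,C>0$ such that, for all $k,r,t\in\N$, every non-zero polynomial of format $(k,r,t)$ has at most $A(krt)^C$ distinct real roots.
\end{thm}

A standard perturbation converts roots into sign changes.

\begin{lem}\label{roots}
If a non-zero polynomial $P$ of format $(k,r,t)$ has $Z$ distinct real roots, then some polynomial of format $(k+1,r,t)$ alternates at least $(Z-1)/2$ times.
\end{lem}

\begin{proof}{Proof:}
Replacing $X$ by $-X$ if necessary, we may assume that $P$ has $Z'\ge(Z-1)/2$ positive roots. Choose disjoint closed intervals in $(0,\infty)$ centered at these roots, and let $c>0$ be smaller than the value of $|P|$ at every endpoint. Given an endpoint and the center of its interval, exactly one of $P-c$ and $P+c$ takes opposite signs at these two points. There are $2Z'$ endpoints, so one of the two polynomials alternates at least $Z'$ times.
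\end{proof}

\subsection{Transition maps of a single zone.}

We will work with the velocity $v:=y-F(x)$. In each zone, (\ref{lienard}) becomes
$$\dot x=v,\qquad \dot v=-g_m(x)-f(x)v,$$
and $v$ is continuous along orbits. The zone over $S_j$ contains a saddle, and the passage near it is approximately a power map.

\begin{lem}\label{saddle}
Let $\rho>0$, $\mu:=\rho^{-1/2}$ and $\sigma:=\mu+1/\mu$, and suppose that $f=1/\mu-\mu$ on $S_j$. An orbit starting at $x=4j-1$ with $v=1/\mu+w$, where $w>0$, crosses the zone with positive velocity. It reaches $x=4j+1$ with $v=\mu+z$, where $z>0$ and
$$z\,(z+\sigma)^\rho=w^\rho\,(w+\sigma).$$
In particular, $z=\sigma^{1-\rho}w^\rho(1+o(1))$ as $w\to0$, uniformly for $\rho$ in compact subsets of $(0,\infty)$.
\end{lem}

\begin{proof}{Proof:}
Translate $S_j$ to $[-1,1]$, so that $\dot v=x+(\mu-1/\mu)v$. The functions $u_+:=v+x/\mu$ and $u_-:=v-\mu x$ satisfy $\dot u_+=\mu u_+$ and $\dot u_-=-u_-/\mu$. Hence $u_+^\rho u_-$ is constant.

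Initially $u_+=w$ and $u_-=w+\sigma$, so both remain positive. Therefore $\sigma v=\mu u_++u_-/\mu$ is positive, and $\sigma x=u_+-u_-$ increases until $x=1$. At that moment $u_-=z$ and $u_+=z+\sigma$, which gives the identity.

The identity implies $z\le\sigma^{-\rho}w^\rho(w+\sigma)$, so $z\to0$ as $w\to0$. The last assertion follows.
\end{proof}

After a translation, the equation over $C_j$ is $\ddot x+b\dot x+x=0$, where $b$ is the value of $f$. Consider the solution of this linear equation with $x(0)=-1$ and $\dot x(0)=v$. Let $T(v,b)$ be its speed when it first reaches $x=1$, and let $U(v,b)$ be its speed when it first comes back to $x=-1$.

Thus $T$ describes the rightward passage over a bounded interval $C_j$, and $U$ describes the turn over $C_m$. By the symmetry $x\mapsto-x$, the map $U$ also describes the turn over $C_0$.

\begin{lem}\label{center}
There is an open neighborhood $\Omega$ of $(1,0)$ on which $T$ and $U$ are analytic and the following statements hold.
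\begin{enumerate}
\item $T(v,0)=U(v,0)=v$, $\partial_bT<0$ and $\partial_bU<0$.
\item Before returning to $x=-1$, the solution has zero velocity exactly once, at a point with $x>1$.
\item $U(U(v,b),-b)=v$.
\end{enumerate}
\end{lem}

\begin{proof}{Proof:}
For $(v,b)=(1,0)$ the orbit is the circle $x^2+\dot x^2=2$, which is transverse to the lines $x=\pm1$ and $\dot x=0$. This gives the analyticity and the second statement.

Since $\frac{d}{dt}(x^2+\dot x^2)=-2b\dot x^2$, each of $T^2$ and $U^2$ equals $v^2-2b\int\dot x^2\,dt$, with the integral taken over the corresponding arc. Evaluating and differentiating at $b=0$ gives the first statement near $(1,0)$. The third follows by reversing time, which changes $b$ into $-b$.
\end{proof}

\section{On compositions of powers and translations.}

Compositions of maps $\xi\mapsto\xi^\rho+c$ are the classical model for return maps near a chain of saddles (see Mourtada \cite{Mo}), and their fixed points were studied by Panazzolo \cite{Pa}. In this section we show that a short composition can reproduce the sign changes of a polynomial of small format.

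\begin{prop}\label{comp}
Let $P$ be a polynomial of format $(k,r,t)$ that alternates $N\ge1$ times. Let $R$ be the power of two with $r\le R<2r$, and let $m:=kR^3t+1$. For every $\theta>0$ there are real numbers $\rho_1,\dots,\rho_m>0$, $c_1,\dots,c_m$ and $0<\xi_0<\dots<\xi_N$ such that:
\begin{enumerate}
\item $|\rho_j-1|<\theta$ for all $j$, $\rho_1\cdots\rho_m=1$ and $c_m=0$.
\item The functions $H_0(\xi):=\xi$ and $H_j(\xi):=H_{j-1}(\xi)^{\rho_j}+c_j$ $(1\le j\le m)$ are defined and positive on $[\xi_0,\xi_N]$.
\item The numbers $H_m(\xi_i)-\xi_i$ $(0\le i\le N)$ are non-zero and alternate in sign.
\end{enumerate}
\end{prop}

Sums will be obtained from compositions, and products from commutators. Using nested commutators to evaluate a formula is an idea of Barrington \cite{Ba} and of Ben-Or and Cleve \cite{BC}, who worked with permutations and matrices. For maps of the line a commutator yields a Wronskian, so we will need two commutators for each product.

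We use the coordinate $s=\log\xi$. For $\lambda>0$ and $c\in\R$, put
$$E_{\lambda,c}(s):=\frac1\lambda\log(e^{\lambda s}+\lambda c)=s+ce^{-\lambda s}+O(c^2).$$
The inverse of $E_{\lambda,c}$ is $E_{\lambda,-c}$.

\begin{defn}
A {\em word} of length $\ell$ with {\em frequencies} $\lambda_1,\dots,\lambda_\ell>0$ is a family of maps
$$\Phi_\varepsilon=E_{\lambda_\ell,\gamma_\ell\varepsilon}\circ\dots\circ E_{\lambda_1,\gamma_1\varepsilon},$$
where the $\gamma_j$ are real numbers, possibly zero. It is an analytic function of $(s,\varepsilon)$ near $\R\times\{0\}$, and $\Phi_0$ is the identity. The word {\em realizes} a function $u$ {\em at order} $d\ge1$ if its Taylor expansion in $\varepsilon$ is
$$\Phi_\varepsilon(s)=s+\varepsilon^du(s)+O(\varepsilon^{d+1}).$$
\end{defn}

The inverse of a word is a word with the same length and frequencies. For functions of $s$ we write $[u_1,u_2]:=u_1u_2'-u_2u_1'$.

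\begin{lem}\label{bracket}
Suppose that $u_1$ and $u_2$ are realized at order $d$ by words $\Phi$ and $\Psi$. Then $\Psi\circ\Phi$ realizes $u_1+u_2$ at order $d$, and $\Psi^{-1}\circ\Phi^{-1}\circ\Psi\circ\Phi$ realizes $[u_1,u_2]$ at order $2d$.
\end{lem}

\begin{proof}{Proof:}
Write $\Phi=s+\varepsilon^d\varphi$ and $\Psi=s+\varepsilon^d\psi$, where $\varphi$ and $\psi$ are analytic in $(s,\varepsilon)$ and reduce to $u_1$ and $u_2$ at $\varepsilon=0$. Omitting the argument $\varepsilon$, we have
$$\Psi(\Phi(s))=s+\varepsilon^d\varphi+\varepsilon^d\psi+\varepsilon^{2d}\varphi\psi'+O(\varepsilon^{3d}).$$
This proves the first assertion. Exchanging the two words and subtracting gives
$$\Psi(\Phi(s))-\Phi(\Psi(s))=\varepsilon^{2d}[u_1,u_2]+O(\varepsilon^{2d+1}).$$
Now apply $(\Phi\circ\Psi)^{-1}$ to each of the two terms on the left. The derivative of this map is $1+O(\varepsilon)$, so the second assertion follows from the mean value theorem.
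\end{proof}

From now on, $\delta>0$ is a parameter and $X$ stands for the function $e^{-\delta s}$.

\begin{lem}\label{product}
Let $R=2^h$, and let $A_1,\dots,A_R$ be polynomials of degree at most $D$ with at most $t$ monomials each. Put $p_R:=e^{-Rs}(-2\delta X)^{R-1}$. Then
$$p_R\,A_1(X)\cdots A_R(X)$$
is realized at order $R$ by a word of length $R^3t$ whose frequencies lie in $[1,1+\delta(D+h)]$.
\end{lem}

\begin{proof}{Proof:}
We use induction on $h$, for all $D$ at once. The map $E_{1+\delta a,\gamma\varepsilon}$ realizes $\gamma e^{-s}X^a$ at order $1$. Composing $t$ such maps settles the case $h=0$.

Suppose that the statement holds for $R=2^h$, and take $2R$ polynomials. Let $A$ be the product of the first $R$ and $B$ the product of the others, both evaluated at $X$. Multiplying one factor by $X$ preserves its number of monomials and raises its degree by one. Hence each of the functions
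$$p_RA,\quad p_RXA,\quad p_RB,\quad p_RXB$$
is realized at order $R$ by a word of length $R^3t$ with frequencies in $[1,1+\delta(D+1+h)]$.

For any function $p$ we have $[pu_1,pu_2]=p^2[u_1,u_2]$. Moreover,
$$[A,XB]=X[A,B]+X'AB,\qquad [B,XA]=-X[A,B]+X'AB.$$
Since $X'=-\delta X$, it follows that
$$[p_RA,\,p_RXB]+[p_RB,\,p_RXA]=-2\delta X\,p_R^2\,AB=p_{2R}\,AB.$$
By Lemma \ref{bracket}, the left-hand side is realized at order $2R$ by a word of length $2\cdot4\cdot R^3t=(2R)^3t$ that uses no new frequencies.
\end{proof}

We are now ready to prove Proposition \ref{comp}.

\begin{proof}{Proof:}
By inserting factors equal to $1$, we may assume that each product in $P$ has $R=2^h$ factors. Let $D$ bound their degrees, and choose $\delta>0$ with $\delta(D+h)<\theta$. By Lemmas \ref{bracket} and \ref{product}, the function $u:=p_RP(X)$ is realized at order $R$ by a word $\Phi$ of length $m-1=kR^3t$. Denote its frequencies by $\lambda_1,\dots,\lambda_{m-1}\in[1,1+\theta)$ and its coefficients by $\gamma_1,\dots,\gamma_{m-1}$.

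The function $p_R$ has no zeros, and $s\mapsto X$ is a monotone bijection from $\R$ onto $(0,\infty)$. So there are points $s_0<\dots<s_N$ at which $u$ takes non-zero values of alternating signs. Fix $\varepsilon>0$ so small that all the partial compositions of $\Phi_\varepsilon$ are defined on $[s_0,s_N]$, and that $\Phi_\varepsilon(s_i)-s_i$ has the sign of $u(s_i)$ for every $i$.

Put $\lambda_0=\lambda_m:=1$ and $\gamma_m:=0$, and define
$$\xi_i:=e^{s_i},\qquad\rho_j:=\lambda_j/\lambda_{j-1},\qquad c_j:=\lambda_j\gamma_j\varepsilon.$$
The first condition is then clear. By induction on $j$,
$$H_j(e^s)=\exp\big(\lambda_j\,(E_{\lambda_j,\gamma_j\varepsilon}\circ\dots\circ E_{\lambda_1,\gamma_1\varepsilon})(s)\big).$$
This gives the second condition. For $j=m$ it reads $H_m(e^s)=\exp\Phi_\varepsilon(s)$, which gives the third.
\end{proof}

\section{On systems with parallel zones}

In this section we prove Theorems \ref{transfer} and \ref{main}. The cycles will pass very close to the $m$ saddles on their way to the right. They will gain energy in the turn over $C_m$, so that they stay away from the saddles on their way back, and they will lose it again over $C_0$. We start with Theorem \ref{transfer}.

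\begin{proof}{Proof:}
We may assume that $N\ge1$. Take $m$ as in Proposition \ref{comp}, so that $m\le8kr^3t+1$, and fix $\eta>0$. The proof has three steps. First we show that the gaps between consecutive saddle separatrices can be prescribed independently. Then we obtain $H_m$ as a limit of rescaled return maps. Finally, we make the cycles hyperbolic.

\medskip

{\it Step 1.} Choose $\beta\in(0,\eta)$ so small that $v_*:=U(1,-\beta)>1$ and that both $(1,-\beta)$ and $(v_*,\beta)$ belong to $\Omega$. For parameters $\rho=(\rho_1,\dots,\rho_m)$ and $b=(b_0,\dots,b_{m-1})$, put $\mu_j:=\rho_j^{-1/2}$ and $\sigma_j:=\mu_j+1/\mu_j$, and consider the damping
$$f=1/\mu_j-\mu_j\ \hbox{ on }S_j,\qquad f=b_j\ \hbox{ on }C_j\ (j<m),\qquad f=-\beta\ \hbox{ on }C_m.$$
The {\em base point} will be $\rho=(1,\dots,1)$, $b=(\beta,0,\dots,0)$.

For $1\le j<m$, the passage over $C_j$ is given in the coordinates of Lemma \ref{saddle} by
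$$w=K_j(z):=T(\mu_j+z,b_j)-1/\mu_{j+1}.$$
To define $K_m$, start at $x=4m+1$ with $v=\mu_m+z$ and follow the orbit until it first reaches $x=3$ with positive velocity. Write that velocity as $1/\mu_1+K_m(z)$.

Let us check that $K_m$ is defined at the base point for $z$ near $0$. The orbit leaves the zone over $C_m$ with speed $U(1+z,-\beta)$, which is close to $v_*>1$. On $[3,4m+1]$ the damping vanishes, so $v^2/2+G(x)$ is conserved, where $G(x):=\int_3^xg_m$. On this interval $G\le1/2$, and $G$ vanishes at both endpoints. Hence the velocity stays negative, and the orbit reaches $x=3$ with the same speed $U(1+z,-\beta)$. By Lemma \ref{center}, its velocity after the turn over $C_0$ is
$$U(U(1+z,-\beta),\beta)=1+z.$$

Thus $K_j(z)=z$ for all $1\le j\le m$ at the base point. The arcs involved cross the vertical lines transversally. So the $K_j$ are analytic in $(z,\rho,b)$ for $z$ near $0$ and $(\rho,b)$ near the base point.

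For $j<m$, the only coordinate of $b$ on which $K_j$ depends is $b_j$. The parameter $b_0$ enters $K_m$ only through the last map $U(\cdot,b_0)$. By Lemma \ref{center}, the Jacobian matrix of $(K_1(0),\dots,K_m(0))$ with respect to $(b_1,\dots,b_{m-1},b_0)$ is therefore triangular with negative diagonal entries.

The Implicit Function Theorem now gives a $\theta>0$ and an analytic function $b=b(\rho,a)$, defined for $|\rho_j-1|<\theta$ and $|a_j|<\theta$ $(1\le j\le m)$, for which $K_j(0)=a_j$. After decreasing $\theta$, we have $|f|<\eta$ and
\begin{equation}\label{connection}
K_j(z)=a_j+\kappa_j(z,\rho,a)\,z\qquad(|z|<\theta),
\end{equation}
with $\kappa_j$ continuous and positive. We may also assume that all the arguments of $T$ and $U$ remain in $\Omega$, and that the velocity remains negative on the way back over $[3,4m+1]$.

\medskip

{\it Step 2.} Apply Proposition \ref{comp} with this $\theta$. This is legitimate because $m$ does not depend on $\theta$. Let $\rho_j$, $c_j$, $\xi_i$ and $H_j$ be the resulting data, and put
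$$J:=[\xi_0,\xi_N],\qquad q_j:=\kappa_j(0,\rho,0)\,\sigma_j^{1-\rho_j}>0.$$
For small $\alpha>0$, define the scales
$$\alpha_1:=\alpha,\qquad\alpha_{j+1}:=q_j\,\alpha_j^{\rho_j}\quad(1\le j\le m).$$
Each of them is a constant times a positive power of $\alpha$. Since $\rho_1\cdots\rho_m=1$, we have $\alpha_{m+1}=M\alpha$ for a constant $M>0$.

We remove this constant by changing the last exponent slightly. Put
$$\tilde\rho_j:=\rho_j\quad(j<m),\qquad\tilde\rho_m:=\rho_m-\frac{\log M}{\log\alpha_m},\qquad a_j:=c_j\alpha_{j+1}.$$
Then $a_m=0$ and
\begin{equation}\label{closing}
q_m\,\alpha_m^{\tilde\rho_m}=\alpha.
\end{equation}
As $\alpha\to0$, we have $(\tilde\rho,a)\to(\rho,0)$. So for small $\alpha$ we can use the damping with parameters $\tilde\rho$ and $b(\tilde\rho,a)$.

For $\xi\in J$, consider the orbit that enters the zone over $S_1$ with coordinate $w_1=\alpha\xi$. Let $w_j$ be its coordinate on entering the zone over $S_j$, and $w_{m+1}$ its coordinate after a full turn. We claim that these numbers are defined for small $\alpha$ and that
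\begin{equation}\label{limit}
w_j/\alpha_j\to H_{j-1}(\xi)\quad(1\le j\le m),\qquad w_{m+1}/\alpha\to H_m(\xi),
\end{equation}
uniformly on $J$ as $\alpha\to0$.

The claim is trivial for $w_1$. Suppose that it holds for $w_j$, with $j\le m$. Since $H_{j-1}$ is positive on $J$, the number $w_j$ is positive for small $\alpha$ and tends to $0$ uniformly. Lemma \ref{saddle} and (\ref{connection}) give
$$w_{j+1}=a_j+q_j\,w_j^{\tilde\rho_j}(1+o(1))=a_j+q_j\,\alpha_j^{\tilde\rho_j}\big(H_{j-1}(\xi)^{\rho_j}+o(1)\big).$$
If $j<m$, this equals $\alpha_{j+1}(H_j(\xi)+o(1))$. If $j=m$, it equals $\alpha(H_m(\xi)+o(1))$, by (\ref{closing}) and because $c_m=0$. This proves (\ref{limit}).

\medskip

{\it Step 3.} By (\ref{limit}) and Proposition \ref{comp}, we can fix $\alpha$ so that the displacement
$$\Delta:=w_{m+1}/\alpha-\xi$$
takes non-zero values of alternating signs at $\xi_0,\dots,\xi_N$.

Now let $b_0$ vary in a small open interval, with all the other parameters fixed. The alternation and the inequality $|f|<\eta$ persist. The function $\Delta(\xi,b_0)$ is analytic, and $\partial\Delta/\partial b_0<0$ by Lemma \ref{center}. Its zero set is therefore a smooth curve. By Sard's theorem, applied to the projection of this curve to the $b_0$-axis, we can choose $b_0$ so that all the zeros of $\Delta(\cdot,b_0)$ in $(\xi_0,\xi_N)$ are simple.

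There is such a zero in each of the $N$ intervals $(\xi_{i-1},\xi_i)$, and each one gives a hyperbolic limit cycle. The cycles are distinct because each meets the half-line $\{x=3,\ v>0\}$ exactly once. Their velocity vanishes only during the two turns. By Lemma \ref{center}, this happens at points with $x<1$ or $x>4m+3$.
\end{proof}

Theorem \ref{main} now follows.

\begin{proof}{Proof:}
Suppose that $L(n)\le An^C$ for all $n$. Let $P$ be a non-zero polynomial of format $(k,r,t)$ with $Z$ distinct real roots. By Lemma \ref{roots} and Theorem \ref{transfer},
$$\frac{Z-1}2\le L\big(16(k+1)r^3t+2\big)\le A\,\big(34\,(krt)^3\big)^C.$$
This contradicts Theorem \ref{tau}.
\end{proof}

\section{On systems with a single equilibrium}

The $2m+1$ equilibria of (\ref{lienard}) all lie on the arc that the cycles of Theorem \ref{transfer} avoid. We prove Theorem \ref{single} by modifying the field near this arc.

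\begin{proof}{Proof:}
Take a system given by Theorem \ref{transfer}, and write $v=y-F(x)$ as before. By compactness, there is a $\nu>0$ such that its $N$ cycles are disjoint from the closed set
$$B:=\{1\le x\le4m+3,\ |v|\le\nu\}.$$
Let $\tilde g$ be equal to $(x-2m-2)/(2m+1)$ on $[1,4m+3]$ and to $g_m$ elsewhere. Since $g_m(1)=-1$ and $g_m(4m+3)=1$, the function $\tilde g$ is continuous. Its only zero is $x=2m+2$. Put
$$d(x):=g_m(x)-\tilde g(x),\qquad e(v):=\|d\|_\infty\max\{1-|v|/\nu,\,0\},$$
and consider the continuous system
$$\dot x=v,\qquad\dot y=-g_m(x)+\max\big\{\min\{d(x),e(v)\},\,-e(v)\big\}.$$

The added term vanishes outside $B$, so the $N$ cycles and their return maps are unchanged. On the curve $v=0$ the added term equals $d(x)$, and hence $\dot y=-\tilde g(x)$ there. Thus the new system has exactly one equilibrium.

It remains to count the zones. The lines $x=1,3,\dots,4m+3$ cut the plane into $2m+3$ strips, on each of which $v$, $g_m$ and $d$ are affine. The conditions $v=0,\pm\nu$ divide each strip into four convex polygons, on which $e$ is affine too. Each of these splits into at most three convex polygons, given by $d\le-e$, $|d|\le e$ and $d\ge e$, and on those the field is affine.

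So there are at most $12(2m+3)\le192kr^3t+60$ zones. Consequently,
$$L_1(192kr^3t+60)\ge N$$
whenever a polynomial of format $(k,r,t)$ alternates $N$ times. By Lemma \ref{roots}, a polynomial bound for $L_1$ would again contradict Theorem \ref{tau}.
\end{proof}

\end{document}
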